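\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbW}{\mathbb W}
\newcommand{\dd}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Existence and genericity of bicausal Monge transports\\ on path space}
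\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bicausal Monge maps between laws of stochastic differential equations, assuming only weak uniqueness. We show that if such a law can be reached, even approximately, by a bicausal map from a Wiener measure of any dimension, then Monge couplings form a dense $G_\delta$ set among its bicausal couplings with every source of sufficient rank. For coefficients of constant rank the law is then bicausally isomorphic to a Wiener measure, which gives a parametrisation of the Monge maps without strong solutions. It follows that a weakly Brownian filtration immersed in a Brownian filtration is Brownian. As an application, we find the sharp regularity threshold for uniformly elliptic diffusions. Monge maps from Wiener measure exist when the diffusion matrix has modulus of continuity $o(|x-y|^{1/2})$. They may fail to exist for $\frac12$-H\"older coefficients in dimension $d\ge2$, and for every smaller exponent in dimension one.
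\end{abstract}

\tableofcontents

\section{Bicausal transport and Brownian filtrations}

A coupling of two stochastic processes is \emph{bicausal} if the past of either process carries no additional information on the future of the other \cite{Las,ABZ}. As in classical optimal transport, one would like to know whether such couplings can be realised, or at least approximated, by maps. In discrete time, denseness results of this kind are proved in \cite{BL,BPS}.

In continuous time, Cont and Lim \cite{CL} considered the laws $\eta,\nu$ of two weakly unique stochastic differential equations (SDEs), with coefficients $(b,\sigma)$ and $(\bar b,\bar\sigma)$. Their main result on maps \cite[Theorem 3.4]{CL} says that $T$ is a bicausal Monge map from $\eta$ to $\nu$ exactly when it is adapted and
\begin{equation}\label{eq:CL}
dT_t=\bar b(t,T)\,dt+\bar\sigma(t,T)\,Q_t\,\sigma^\dag(t,X)\,dM_t,
\qquad Q_t\ker\sigma(t,X)\subseteq\ker\bar\sigma(t,T),
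\end{equation}
for some adapted orthogonal matrix $Q$. Here $M$ is the martingale part of the source $X$. Both $T$ and $Q$ are unknown in \eqref{eq:CL}, and the theorem does not say whether there is a solution. Cont and Lim parametrise the solutions when both SDEs have pathwise unique strong solutions and $\sigma$ is invertible. They prove that Monge couplings are dense if, in addition, all coefficients are continuous \cite[Section 4.2]{CL}. Bayraktar and Lim \cite[Appendix A]{BaL} obtain the equality of the Monge and Kantorovich values for laws which are assumed to be bicausally isomorphic to a Wiener measure.

Without strong solutions, the solvability of \eqref{eq:CL} is a question about filtrations. The solution of Tsirelson's equation is not strong, yet its filtration is generated by a Brownian motion \cite{ES1}; see \cite{CR} for a Markovian example. In contrast, there are filtrations which have the predictable representation property with respect to a Brownian motion but are not generated by one. Such examples come from path-dependent changes of measure \cite{DFST} or of time \cite{ES2}, and from Walsh's Brownian motion \cite{Tsi}. This leads to the following question, recorded as open by Leuridan \cite[Section 2]{Leu}. If a filtration has the representation property with respect to a Brownian motion, and is immersed in a possibly infinite-dimensional Brownian filtration, must it be Brownian? \'Emery \cite{Em} gave a positive answer for filtrations which are already known to be Brownian after time zero.

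\subsection{Contributions}

Call $\nu$ \emph{reachable} if it is the image of a Wiener measure, of finite or infinite dimension, under a bicausal Monge map. Our results are as follows.

\begin{enumerate}
\item Theorem \ref{thm:main} shows that $\nu$ is reachable as soon as it is approximately reachable. In that case Monge couplings are a dense $G_\delta$ subset of the bicausal couplings of $\eta$ and $\nu$, for \emph{every} $\eta$ with $\rank\sigma\ge\operatorname{ess\,sup}\rank\bar\sigma$. No continuity, strong existence or pathwise uniqueness is assumed. If $\bar\sigma$ has constant rank $r$, a reachable $\nu$ is bicausally isomorphic to the $r$-dimensional Wiener measure.

\item For coefficients of constant rank and a reachable source, Theorem \ref{thm:param} gives a necessary and sufficient condition for \eqref{eq:CL} to be solvable, and parametrises all of its solutions.

\item Corollary \ref{cor:filtration} answers the above question on filtrations positively, in every finite dimension.

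\item Theorem \ref{thm:positive} shows that a uniformly elliptic Markov diffusion with bounded measurable drift is reachable if its diffusion matrix has modulus $o(|x-y|^{1/2})$. Theorem \ref{thm:negative} shows that in every dimension $d\ge2$ one cannot replace $o$ by $O$, and that for $d=1$ the exponent cannot be lowered. Barlow \cite{Bar} constructed one-dimensional equations of this type with no strong solution. We prove the stronger property that the filtration of the solution cannot be immersed in any Brownian filtration.
\end{enumerate}

We do not classify the Monge maps between two laws neither of which is reachable.

Several ideas are borrowed. Obtaining isomorphisms by a Baire category argument on a space of couplings follows the Burton--Rothstein approach to Ornstein's theorem; see \cite{BKS}. Replacing a correlation matrix by rapidly alternating orthogonal matrices is the idea behind \'Emery's density theorem for pairs of Brownian motions \cite[Proposition 2]{Em}, which Proposition \ref{prop:inside} extends to non-Brownian sources. The coupling in Theorem \ref{thm:positive} is a variant of those in \cite{LR,PW}. The proof of Theorem \ref{thm:negative} combines Tsirelson's cosiness argument \cite{Tsi} with an averaging of the coefficient in the spirit of \cite{Bar}. The step that removes superfluous dimensions of the noise is Proposition \ref{prop:iso}.

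\paragraph{Outline} Section \ref{sec:prelim} contains definitions and general facts on bicausal couplings. The main theorems are stated and proved in Section \ref{sec:main}. Section \ref{sec:appl} applies them to filtrations, to elliptic diffusions and to transport costs.

\section{Bicausal couplings and Monge maps}\label{sec:prelim}

\subsection{Notations}

We write $\cW^d=C([0,1],\bbR^d)$ and $\dd(\omega,\omega')=\|\omega-\omega'\|_\infty\wedge1$. The Wiener measure on $\cW^k$ is $\bbW^k$, and $\bbW^\infty$ is the law of a sequence of independent Brownian motions. The right-continuous canonical filtration is $(\cH_t)$, and $(\cH^\eta_t)$ is its augmentation under a law $\eta$. For a continuous process $X$, $(\cF^X_t)$ is the usual augmentation of its natural filtration. If $X$ has law $\eta$ and $f$ is bounded and Borel, we set $f_t=\bbE^\eta[f\mid\cH_t]$.

On a product of two path spaces, which may have different dimensions, $X$ and $Y$ are the coordinates. Sets of couplings carry the weak topology. It is metrised by the Wasserstein distance $\mathsf W$ associated with the sum of the metrics $\dd$.

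Stochastic bases satisfy the usual conditions. For a matrix $A$, $A^*$ is the transpose, $A^\dag$ the pseudoinverse and $\|A\|$ the Frobenius norm. We denote by $E_l$ the diagonal matrix whose first $l$ diagonal entries are $1$ and whose other entries are $0$. For processes, ``a.e.'' refers to the product of Lebesgue measure and the underlying probability.

\subsection{Definitions}

\begin{definition}
A coupling $\pi$ of $\eta$ and $\nu$ is \emph{causal} if $\pi(Y\in A\mid X)$ is $\cF^X_t$-measurable for all $t$ and $A\in\cH_t$. Equivalently,
\begin{equation}\label{eq:causal}
\bbE^\pi[f(X)g(Y)]=\bbE^\pi[f_t(X)g(Y)]
\end{equation}
for all $t$, all bounded Borel $f$ and all bounded $\cH_t$-measurable $g$. It is \emph{bicausal} if the same holds with $X$ and $Y$ exchanged.

The set of bicausal couplings is $\Pi_{bc}(\eta,\nu)$. Those under which $Y=T(X)$ for a Borel map $T$ form the set $\cT_{bc}(\eta,\nu)$, and we identify such a coupling with $T$. Those under which, moreover, $X$ is a Borel function of $Y$ form the set $\cT_{bcb}(\eta,\nu)$ of \emph{isomorphisms}.
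\end{definition}

Under a coupling in $\cT_{bc}$ we have $\cF^Y_t\subseteq\cF^X_t$. Hence $\cT_{bcb}(\bbW^r,\nu)\neq\emptyset$ if and only if $(\cH^\nu_t)$ is generated by an $r$-dimensional Brownian motion.

\begin{definition}
A law $\nu$ is \emph{reachable} if $\cT_{bc}(\bbW^k,\nu)\ne\emptyset$ for some $k\in\{1,2,\dots,\infty\}$. We also set
\[
D(\pi)=\inf_{G\text{ Borel}}\bbE^\pi\,\dd(G(X),Y),\qquad
\Delta(\nu)=\inf\{D(\pi):\ k<\infty,\ \pi\in\Pi_{bc}(\bbW^k,\nu)\}.
\]
\end{definition}

By the theorems of Lusin and Dugundji, continuous maps between path spaces are dense among Borel maps for convergence in probability. So one may restrict to continuous $G$ in the definition of $D$.

\subsection{The H-hypothesis, compactness and gluing}

An adapted continuous process $X$ on a stochastic basis with filtration $(\cG_t)$ is \emph{immersed} if every $(\cF^X_t)$-martingale is a $(\cG_t)$-martingale. This means that $\bbE[f(X)\mid\cG_t]=f_t(X)$ for all bounded Borel $f$. A coupling is bicausal if and only if it is the law of two processes immersed in a common basis \cite{BY,ABZ}, \cite[Theorem 2.2]{CL}.

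A Brownian motion is immersed if and only if it is a $(\cG_t)$-Brownian motion. Immersion is preserved when an independent filtration is adjoined. It is also transitive: if $X\sim\eta$ is immersed and $T\in\cT_{bc}(\eta,\nu)$, then $T(X)$ is immersed. In particular, bicausal Monge maps can be composed.

The following facts are essentially known \cite{Las,BL,JL}.

\begin{lemma}\label{lem:soft}
\begin{enumerate}
\item[(a)] Suppose that $(X_n,N_n)\to(X,N)$ in law, in a product of Polish spaces, and that all $X_n$ have the same law. Then $(X_n,F(X_n),N_n)\to(X,F(X),N)$ in law for every Borel map $F$ into a Polish space.
\item[(b)] $\Pi_{bc}(\eta,\nu)$ is nonempty and compact, $D$ is upper semicontinuous on it, and $\cT_{bc}(\eta,\nu)=\{D=0\}$ is a $G_\delta$ subset.
\item[(c)] Suppose that $(X,Y)$ and $(Y,Z)$ have bicausal laws, and that $X$ and $Z$ are conditionally independent given $Y$. Then $X,Y,Z$ are immersed in their joint filtration.
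\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lusin's theorem, $F$ is continuous on a compact set $C$ of probability at least $1-\varepsilon$. For $\phi$ bounded and continuous, extend $(x,y)\mapsto\phi(x,F(x),y)$ from $\{x\in C\}$ to a continuous function with the same bound. This changes each expectation by at most $2\varepsilon\|\phi\|_\infty$.

(b) The product coupling is bicausal. By (a), applied to both coordinates, condition \eqref{eq:causal} is closed in the compact set of all couplings. The function $D$ is an infimum of continuous functions. It vanishes exactly when $Y$ is a limit in probability of functions of $X$, that is, when $Y$ is a function of $X$.

(c) Let $u,v,w$ be bounded and $\cH_t$-measurable, and put $\zeta=u(X)v(Y)w(Z)$. The variables $\bar u(Y)=\bbE[u(X)\mid Y]$ and $\bar w(Y)=\bbE[w(Z)\mid Y]$ are $\cF^Y_t$-measurable. By \eqref{eq:causal},
\begin{gather*}
\bbE[f(X)\zeta]=\bbE[(fu)(X)(v\bar w)(Y)]=\bbE[(f_tu)(X)(v\bar w)(Y)]=\bbE[f_t(X)\zeta],\\
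\bbE[f(Y)\zeta]=\bbE[(f\bar uv\bar w)(Y)]=\bbE[(f_t\bar uv\bar w)(Y)]=\bbE[f_t(Y)\zeta].
\end{gather*}
The case of $Z$ is symmetric to that of $X$. Right-continuous martingales remain martingales in the usual augmentation, which concludes the proof.
\end{proof}

We refer to the construction in (c) as \emph{gluing along $Y$}.

\section{Monge transport between weak solutions of stochastic differential equations}\label{sec:main}

Consider the equations
\begin{align}
dX_t&=b(t,X)\,dt+\sigma(t,X)\,dW_t,& X_0&=z,\label{eq:sde1}\\
dY_t&=\bar b(t,Y)\,dt+\bar\sigma(t,Y)\,d\bar W_t,& Y_0&=\bar z.\label{eq:sde2}
\end{align}
The coefficients are progressively measurable functionals of the path, and $\sigma,\bar\sigma$ are square matrices. The second equation is in $\bbR^d$, and the first may have any dimension. As in \cite{CL}, the only standing assumption is the following.

\begin{assumption}\label{ass}
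Equations \eqref{eq:sde1} and \eqref{eq:sde2} have weak solutions which are unique in law. Their laws are denoted by $\eta$ and $\nu$.
\end{assumption}

The ranks of $\sigma$ and $\bar\sigma$ are always evaluated along the respective solutions. The two theorems below are proved in Section \ref{sec:proofs}.

\subsection{Existence and genericity of bicausal Monge transports}

\begin{theorem}\label{thm:main}
Let $1\le r\le d$ and suppose that $\rank\bar\sigma\le r$ a.e. The following are equivalent.
\begin{enumerate}
\item[(i)] $\nu$ is reachable.
\item[(ii)] $\Delta(\nu)=0$.
\item[(iii)] $\cT_{bc}(\bbW^r,\nu)\ne\emptyset$.
\item[(iv)] For every $\eta$ as in Assumption \ref{ass} with $\rank\sigma\ge r$ a.e., $\cT_{bc}(\eta,\nu)$ is a dense $G_\delta$ subset of $\Pi_{bc}(\eta,\nu)$.
\end{enumerate}
If $\rank\bar\sigma=r$ a.e., they are also equivalent to:
\begin{enumerate}
\item[(v)] $\cT_{bcb}(\bbW^r,\nu)$ is a dense $G_\delta$ subset of $\Pi_{bc}(\bbW^r,\nu)$.
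\end{enumerate}
\end{theorem}

The law of a strong solution is reachable. So the implication (i)$\Rightarrow$(iv) contains the denseness of $\cT_{bc}$ proved in \cite[Section 4.2]{CL}. It needs no continuity of the coefficients, and the source need not be a strong solution, or even reachable.

The rank condition cannot be improved. By \eqref{eq:CL}, or by \eqref{eq:rank} below, every $T\in\cT_{bc}(\eta,\nu)$ satisfies $\rank\bar\sigma(t,T)\le\rank\sigma(t,X)$ a.e. This gives the following corollary.

\begin{corollary}\label{cor:exist}
Let $m\ge1$ be finite.
\begin{enumerate}
\item[(a)] $\cT_{bc}(\bbW^m,\nu)\neq\emptyset$ if and only if $\Delta(\nu)=0$ and $\rank\bar\sigma\le m$ a.e.
\item[(b)] Let $\nu$ be reachable, with $\rank\bar\sigma=m$ a.e. Then $\cT_{bc}(\eta,\nu)$ is a dense $G_\delta$ set if $\rank\sigma\ge m$ a.e., and is empty otherwise.
\end{enumerate}
\end{corollary}

\subsection{Parametrisation of bicausal Monge transports}

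For an $(\cH^{\bbW^m}_t)$-predictable $r\times m$ matrix $Q$ with $QQ^*=I_r$, let $I_Q$ be the map $X\mapsto\int_0^\cdot Q_s\,dX_s$.

\begin{theorem}\label{thm:param}
Suppose that $\rank\sigma=m\ge1$ and $\rank\bar\sigma=r\ge1$ a.e., and that $\eta$ is reachable. Then $\cT_{bc}(\eta,\nu)\ne\emptyset$ if and only if $r\le m$ and $\Delta(\nu)=0$.

In that case there are isomorphisms $\Phi\in\cT_{bcb}(\bbW^m,\eta)$ and $\bar\Phi\in\cT_{bcb}(\bbW^r,\nu)$. For any choice of them,
\begin{align*}
\Pi_{bc}(\eta,\nu)&=\{(\Phi,\bar\Phi)_\#\pi:\ \pi\in\Pi_{bc}(\bbW^m,\bbW^r)\},\\
\cT_{bc}(\eta,\nu)&=\{\bar\Phi\circ I_Q\circ\Phi^{-1}:\ Q\text{ predictable},\ QQ^*=I_r\}.
\end{align*}
If moreover $r=m$, then $\cT_{bcb}(\eta,\nu)$ is a dense $G_\delta$ subset of $\Pi_{bc}(\eta,\nu)$.
\end{theorem}

For pathwise unique equations with invertible diffusion coefficients, one may take the It\^o maps for $\Phi$ and $\bar\Phi$, and one recovers the factorisation in \cite{CL}. Theorem \ref{thm:param} shows that a factorisation of this form holds whenever a single Monge map exists.

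\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:param}}\label{sec:proofs}

\subsubsection{Martingale representation}

\begin{definition}
An \emph{innovation} of a law $\eta$ is a continuous $\bbR^m$-valued $(\cH^\eta_t)$-martingale $B=\beta(X)$, with $B_0=0$, which has the following two properties.
\begin{itemize}
\item $d[B]_t=E_{\ell_t}\,dt$ for a predictable process $\ell$ with values in $\{0,\dots,m\}$.
\item Every $F\in L^2(\eta)$ can be written $F=\bbE^\eta F+\int_0^1H_t\cdot dB_t$, with $H$ predictable and $\bbE^\eta\int_0^1|H_t|^2dt<\infty$.
\end{itemize}
If $\ell\equiv m$, then $B$ is a Brownian motion and we call $\eta$ \emph{weakly Brownian of dimension $m$}.
\end{definition}

A law $\eta$ as in Assumption \ref{ass} has an innovation with $\ell_t=\rank\sigma(t,X)$ a.e. Indeed, $\eta$ is the only solution of its martingale problem, so it is an extremal one. By \cite[Theorem III.4.29]{JS}, $\cH_0^\eta$ is then trivial and every local martingale is a constant plus a stochastic integral against the martingale part $M$ of $X$; see also \cite{Ust}. Write $\sigma\sigma^*=O\Lambda O^*$ measurably, with $O$ orthogonal and $\Lambda$ diagonal with decreasing entries. Then $B=\int(\Lambda^\dag)^{1/2}O^*dM$ is an innovation, because $M=\int O\Lambda^{1/2}dB$. If $\ell\le r$ a.e., we discard the zero coordinates and take $m=r$.

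Let $T\in\cT_{bc}(\eta,\nu)$, and let $\bar\beta,\bar\ell$ be an innovation of $\nu$ and its rank process. Then $\bar\beta(T)$ is an $(\cH^\eta_t)$-martingale, so it equals $\int Q\,dB$ for some $Q$. Comparing brackets gives
\begin{equation}\label{eq:rank}
E_{\bar\ell_t(T)}=Q_tE_{\ell_t}Q_t^*,\qquad\text{hence}\qquad\bar\ell_t(T)\le\ell_t\quad\text{a.e.}
\end{equation}

\begin{lemma}\label{lem:orth}
Let $X\sim\eta$ be adapted to $(\cG_t)$, and suppose that the innovation $B=\beta(X)$ is a $(\cG_t)$-martingale. Then $X$ is immersed.

If moreover $V$ is a $(\cG_t)$-Brownian motion with $[B,V]=0$, then $X$, $V$ and $\cG_0$ are independent. In addition, $\bbE[\zeta\mid X,V]$ is $\cF_t^X\vee\cF^V_t$-measurable for every bounded $\cG_t$-measurable $\zeta$.
\end{lemma}

\begin{proof}
For bounded $f$, the process $f_t(X)=\bbE f(X)+\int_0^tH\cdot dB$ is a $(\cG_t)$-martingale. This proves the first claim.

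For a deterministic step function $h$, put $\cE_t=\exp(i\int_0^th\cdot dV+\frac12\int_0^t|h|^2ds)$. The bounded martingales $f_t(X)$ and $\cE_t$ are orthogonal, so
\[
\bbE[f(X)\cE_1\mid\cG_t]=f_t(X)\cE_t.
\]
Taking $t=0$ gives the independence. The variables $f(X)\cE_1$ are total in $L^2(\sigma(X,V))$. Therefore $\bbE[F\mid\cG_t]=\bbE[F\mid\cF^X_t\vee\cF^V_t]$ for all $F$ in this space, and the last claim follows by duality.
\end{proof}

\subsubsection{Elementary couplings}

Fix a grid $0=t_0<t_1<\dots<t_{N+1}=1$, a law $\eta$ and a dimension $k$. A \emph{rule} consists of the following data, for $j=1,\dots,N$.
\begin{itemize}
\item A finite-valued $\cH^\eta_{t_j}$-measurable variable $\xi_j$.
\item A finite-valued Borel function $R_j(a,v,u)$, where $a$ is a value of $\xi_j$, $v\in\cW^k$ and $u\in[0,1]$. It depends on $v$ only through $v_{\cdot\wedge t_j}$, and it is continuous in $(v,u)$ outside a $\bbW^k\otimes\mathrm{Leb}$-null set.
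\end{itemize}
Finite sets carry the discrete topology.

\begin{lemma}\label{lem:rand}
Let $X,V$ be as in Lemma \ref{lem:orth}. Let $\zeta_j$ be finite-valued and $\cG_{t_j}$-measurable, and let $U$ be uniform on $[0,1]$ and independent of $(X,V)$. For every $\varepsilon>0$ there is a rule, with $R_j$ taking values in the range of $\zeta_j$, such that the laws of
\[
\big(X,V,(\zeta_j)_j\big)\qquad\text{and}\qquad\big(X,V,(R_j(\xi_j(X),V,U))_j\big)
\]
are within $\varepsilon$ in total variation. The same holds with $X$ and the $\xi_j$ omitted, for any $(\cG_t)$-Brownian motion $V$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:orth}, $p(z_1,\dots,z_j)=\bbP(\zeta_1=z_1,\dots,\zeta_j=z_j\mid X,V)$ is $\cF^X_{t_j}\vee\cF^V_{t_j}$-measurable. Divide $[0,1)$ successively, in a fixed order, into nested intervals $J(z_1,\dots,z_j)$ of lengths $p(z_1,\dots,z_j)$. Define $\tilde\zeta_j$ by the condition $U\in J(\tilde\zeta_1,\dots,\tilde\zeta_j)$. Then $(X,V,\tilde\zeta)$ has the law of $(X,V,\zeta)$, and $\tilde\zeta_j$ is measurable for $\cF^X_{t_j}\vee\cF^V_{t_j}\vee\sigma(U)$.

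Up to null sets, this $\sigma$-algebra is generated by the events $\{X\in A,\ (V_{\cdot\wedge t_j},U)\in C\}$, where $A\in\cH^\eta_{t_j}$ and $C$ is a continuity set for the law of $(V_{\cdot\wedge t_j},U)$. So, outside an event of probability $\varepsilon/N$, $\tilde\zeta_j$ agrees with a function of finitely many such events. Let $\xi_j$ be the list of indicators of the sets $A$ involved. The last statement is the case of a constant process $X$.
\end{proof}

Now let $B$ be an $\bbR^m$-valued innovation of $\eta$. For a $k\times m$ matrix $\gamma$ of operator norm at most $1$, put
\[
C(\gamma,l)=(I_k-\gamma E_l\gamma^*)^{1/2}.
\]
Take a rule with values in a finite set $\Gamma\ni0$ of $k\times m$ matrices of operator norm strictly less than $1$. Take independent $X\sim\eta$, $V\sim\bbW^k$ and a uniform variable $U$. Set $\rho=0$ on $[0,t_1]$ and $\rho=R_j(\xi_j,V,U)$ on $(t_j,t_{j+1}]$, and define
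\begin{equation}\label{eq:elem}
W=\int_0^\cdot\rho_t\,dB_t+\int_0^\cdot C(\rho_t,\ell_t)\,dV_t.
\end{equation}
Consider the filtration generated by $X$, $V$ and $U$, with $U$ known at time $0$. In it, $X$ is immersed and $W$ is a Brownian motion. We call $\Law(X,W)\in\Pi_{bc}(\eta,\bbW^k)$ an \emph{elementary coupling}.

\begin{lemma}\label{lem:elem}
Elementary couplings are dense in $\Pi_{bc}(\eta,\bbW^k)$.
\end{lemma}

\begin{proof}
Let $X$ and $W$ be immersed in a common basis, to which we adjoin an independent $k$-dimensional Brownian motion $\hat V$. By the Kunita--Watanabe inequality, $d[W,B]=\rho\,dt$ for a predictable $\rho$ of operator norm at most $1$ with $\rho=\rho E_\ell$. Write $C=C(\rho,\ell)$. The martingale $L=W-\int\rho\,dB$ satisfies $[L,B]=0$ and $d[L]=C^2dt$. Hence
\[
V=\int C^\dag dL+\int(I_k-C^\dag C)\,d\hat V
\]
is a Brownian motion with $[B,V]=0$, and \eqref{eq:elem} holds.

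Approximate $\rho$ in measure by predictable processes $\rho'$ which are constant on the intervals of a deterministic grid, vanish on its first interval, and take finitely many values, all of operator norm less than $1$. Let $W'$ be given by \eqref{eq:elem} with $\rho'$ in place of $\rho$. By bounded convergence and Doob's inequality, $W'\to W$ uniformly in probability.

On each interval of the grid, the increments of $W'$ are those of one of finitely many processes $\gamma B+\int C(\gamma,\ell)\,dV$. So $W'$ is a Borel function of $X$, $V$ and the successive values of $\rho'$. It remains to apply Lemma \ref{lem:rand} to these values.
\end{proof}

\subsubsection{Two approximation results}

For a real Brownian motion $B^1$, let $U^n$ be the standard Gaussian distribution function evaluated at $\sqrt n\,B^1_{1/n}$. This variable is uniform on $[0,1]$ and is known at time $1/n$.

\begin{prop}\label{prop:inside}
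If $\eta$ has an innovation with $\ell\ge k\ge1$ a.e., then $\cT_{bc}(\eta,\bbW^k)$ is dense in $\Pi_{bc}(\eta,\bbW^k)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:elem}, it suffices to approximate an elementary coupling \eqref{eq:elem}. We may assume that $\ell\ge k$ everywhere.

\emph{Step 1: construction.} Let $\gamma\in\Gamma$ and $k\le l\le m$. Take a singular value decomposition of the first $l$ columns of $\gamma$, and write the vector of singular values as an average of sign vectors. This expresses $\gamma E_l$ as a finite convex combination of matrices $O$ with $OO^*=I_k$ and $OE_l=O$. Let $q^{\gamma,l}$ be a $1$-periodic step function with values in these matrices and with mean $\gamma E_l$. The periodic function
\[
\kappa^{\gamma,l}=C(\gamma,l)^{-1}(q^{\gamma,l}-\gamma E_l)
\]
has mean $0$. Since $(q^{\gamma,l}-\gamma E_l)(q^{\gamma,l}-\gamma E_l)^*$ has mean $I_k-\gamma E_l\gamma^*$, the function $\kappa^{\gamma,l}(\kappa^{\gamma,l})^*$ has mean $I_k$.

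We work on the canonical space of $\eta$, where the first coordinate $B^1$ of $B$ is a Brownian motion. Let $n>1/t_1$. Put $\rho^n=0$ on $[0,t_1]$, and define recursively over the intervals of the grid
\[
\rho^n=R_j(\xi_j,V^n,U^n)\ \text{ on }(t_j,t_{j+1}],\qquad
K^n_t=\kappa^{\rho^n_t,\ell_t}(nt),\qquad V^n=\int_0^\cdot K^n_t\,dB_t.
\]
The process
\begin{equation}\label{eq:Wn}
W^n:=\int_0^\cdot q^{\rho^n_t,\ell_t}(nt)\,dB_t=\int_0^\cdot\rho^n_t\,dB_t+\int_0^\cdot C(\rho^n_t,\ell_t)\,dV^n_t
\end{equation}
is an $(\cH^\eta_t)$-Brownian motion by L\'evy's theorem. Hence $\Law(X,W^n)\in\cT_{bc}(\eta,\bbW^k)$.

\emph{Step 2: the limit of $(X,V^n,U^n)$.} If $\phi$ is bounded and periodic with mean zero, then $\int_A\phi(ns)\,ds\to0$ for every Borel set $A\subseteq[0,1]$. Apply this pathwise to the sets $\{s\in(t_j,t_{j+1}]:s\le t,\ \ell_s=l\}$, which do not depend on $n$, and to the finitely many $\gamma\in\Gamma$. The $K^n$ are uniformly bounded and $K^nE_\ell=K^n$. We obtain, almost surely and in $L^1$,
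\[
[V^n,B]_t=\int_0^tK^n_s\,ds\to0,\qquad[V^n]_t=\int_0^tK^n_s(K^n_s)^*ds\to tI_k.
\]

The sequence $(X,V^n,U^n)$ is tight. Let $(X,V,U)$ be a limit in law along a subsequence. Let $0<s<t$, let $f$ be bounded and $\cH_s$-measurable, and let $g$ be bounded and continuous. For $n>1/s$, the variable $f(X)g(V^n_{\cdot\wedge s},U^n)$ is $\cH^\eta_s$-measurable. Test against it the increments over $[s,t]$ of the martingales
\[
B,\qquad V^n,\qquad V^nB^*-[V^n,B],\qquad V^n(V^n)^*-[V^n].
\]
We may pass to the limit by Lemma \ref{lem:soft}(a), since all moments are bounded uniformly in $n$. The case $s=0$ follows by continuity.

Thus $B$, $V$, $VB^*$ and $V_tV_t^*-tI_k$ are martingales in the filtration generated by $X$, $V$ and $U$, with $U$ known at time $0$. By L\'evy's theorem and Lemma \ref{lem:orth}, $V$ is a Brownian motion and $X,V,U$ are independent. The limit law is therefore unique, and the whole sequence converges.

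\emph{Step 3: the limit of $W^n$.} The $R_j$ are almost surely continuous under the limit law. So $(X,V^n,\rho^n)\to(X,V,\rho)$ in law, jointly with any Borel function of $X$.

Let $\ell'$ be a predictable process with values in $\{0,\dots,m\}$ which is constant on the intervals of a deterministic grid. Replace $C(\cdot,\ell)$ by $C(\cdot,\ell')$ in \eqref{eq:elem} and on the right of \eqref{eq:Wn}. The resulting processes are given by one continuous function, evaluated at $(B,\ell',\rho,V)$ and $(B,\ell',\rho^n,V^n)$ respectively. They therefore converge in law, jointly with $X$.

By Doob's inequality, the mean square uniform error caused by the replacement is at most a constant times $(dt\otimes\eta)(\ell\ne\ell')$, uniformly in $n$. This quantity can be made arbitrarily small. Hence $(X,W^n)\to(X,W)$ in law.
\end{proof}

The next result is the central step. It says that noise of a higher dimension can be dispensed with.

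\begin{prop}\label{prop:iso}
Let $\nu$ be weakly Brownian of dimension $r$, with $\Delta(\nu)=0$. Then $\cT_{bcb}(\bbW^r,\nu)$ is a dense $G_\delta$ subset of $\Pi_{bc}(\bbW^r,\nu)$.
\end{prop}

\begin{proof}
Let $\mathcal A\subseteq\Pi_{bc}(\bbW^r,\nu)$ be the set of couplings under which the Brownian motion is a function of $Y$. By Proposition \ref{prop:inside} and Lemma \ref{lem:soft}(b), $\mathcal A$ is a dense $G_\delta$ set. We will prove:
\begin{equation}\label{eq:claim}
\text{for all $\pi\in\mathcal A$ and $\delta>0$, some $\pi'\in\Pi_{bc}(\bbW^r,\nu)$ has $D(\pi')<3\delta$ and $\mathsf W(\pi,\pi')<3\delta$.}
\end{equation}
It follows that each open set $\{D<\varepsilon\}$ is dense. By Baire's theorem, $\mathcal A\cap\{D=0\}=\cT_{bcb}(\bbW^r,\nu)$ is then a dense $G_\delta$ set.

Write $\pi=\Law(B,Y)$, where $B$ is an $r$-dimensional $(\cF^Y_t)$-Brownian motion. If $B^0$ is the given innovation, then $B=\int Q\,dB^0$ with $Q$ square and $QQ^*=I_r$. So $B^0=\int Q^*dB$, and $B$ is itself an innovation of $\nu$, with $\ell\equiv r$.

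\emph{Step 1: reduction to finitely many observations of $Y$.} Since $\Delta(\nu)=0$, there are $k<\infty$, a coupling $\varkappa\in\Pi_{bc}(\bbW^k,\nu)$ and a continuous map $G$ with
\begin{equation}\label{eq:kappa}
\bbE^\varkappa\,\dd(G(X),Y)<\delta.
\end{equation}
Apply Lemma \ref{lem:elem} to the law $\nu$ and the innovation $B$. We obtain independent $Y,V,U$ and a Brownian motion $W$ of the form \eqref{eq:elem} with $\bbE\,\dd(G(W),Y)<\delta$.

Because $\ell$ is constant, \eqref{eq:elem} is a finite sum. With $\xi=(\xi_j(Y))_j$ we have $W=\Psi(B,\xi,V,U)$, where
\[
\Psi(x,a,v,u)_t=\sum_{j=0}^N\Big(\gamma_j\,(x_{t\wedge t_{j+1}}-x_{t\wedge t_j})+C(\gamma_j,r)\,(v_{t\wedge t_{j+1}}-v_{t\wedge t_j})\Big),
\]
with $\gamma_0=0$ and $\gamma_j=R_j(a_j,v,u)$. The map $\Psi$ is continuous in $(x,a)$ for every $(v,u)$. It is jointly continuous when $(v,u)$ lies outside a null set.

The pair $(V,U)$ is independent of $Y$. By Fubini's theorem there is a point $(v,u)$ such that the continuous map $\Lambda(x,a)=G(\Psi(x,a,v,u))$ satisfies $\bbE\,\dd(\Lambda(B,\xi),Y)<\delta$. Hence
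\begin{equation}\label{eq:key}
\bbE\,\dd\big(\Lambda(B,\xi),\,G(\Psi(B,\xi,V,U))\big)<2\delta.
\end{equation}
This inequality involves $Y$ only through the law of $(B,\xi)$.

\emph{Step 2: simulation of $\xi$ from $B$.} We claim that there are $\cF^B_{t_j}$-measurable variables $\xi^n_j$, with values in the range of $\xi_j$, such that $(B,\xi^n)\to(B,\xi)$ in law.

Apply the last part of Lemma \ref{lem:rand} to the $(\cF^Y_t)$-Brownian motion $B$ and the variables $\xi_j$. It approximates the law of $(B,\xi)$ by that of $(B,(S_j(B,U'))_j)$. Here $U'$ is an independent uniform variable, and $S_j$ is almost everywhere continuous and depends on $B$ only up to time $t_j$. Let $U^n$ be built from $B^1$ as above. It is independent of $B-B_{\cdot\wedge1/n}$, so $(B,U^n)\to(B,U')$ in law. Replacing $U'$ by $U^n$ with $n>1/t_1$, and taking a diagonal sequence, proves the claim.

Put $W^n=\Psi(B,\xi^n,V,U)$. Both $B$ and $W^n$ are Brownian motions in the filtration generated by $B,V,U$, so their joint law is bicausal. By independence and the continuous mapping theorem, $(B,\xi^n,W^n)\to(B,\xi,W)$ in law. In view of \eqref{eq:key}, for $n$ large,
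\begin{equation}\label{eq:large}
\bbE\,\dd\big(\Lambda(B,\xi^n),G(W^n)\big)<2\delta,\qquad
\mathsf W\big(\Law(B,G(W^n)),\Law(B,G(W))\big)<\delta.
\end{equation}

\emph{Step 3: gluing.} Glue $\Law(B,W^n)$ and $\varkappa$ along $W^n$. This produces $Y'\sim\nu$ such that $\pi'=\Law(B,Y')$ is bicausal and, by \eqref{eq:kappa}, $\bbE\,\dd(G(W^n),Y')<\delta$. Since $\Lambda(B,\xi^n)$ is a function of $B$ alone, the first inequality in \eqref{eq:large} gives $D(\pi')<3\delta$. The second, together with $\bbE\,\dd(G(W),Y)<\delta$, gives $\mathsf W(\pi,\pi')<3\delta$. This proves \eqref{eq:claim}.
\end{proof}

\subsubsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(i) and (v)$\Rightarrow$(iii) are clear. When the rank equals $r$, (ii)$\Rightarrow$(v) is Proposition \ref{prop:iso}.

\emph{(i)$\Rightarrow$(ii).} Only $k=\infty$ needs an argument. Let $Y=T(W^1,W^2,\dots)$. For each $n$ the law of $((W^1,\dots,W^n),Y)$ is bicausal, and $Y$ is a limit in probability of functions of $(W^1,\dots,W^n)$. So $\Delta(\nu)=0$. This argument applies to any law on path space.

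\emph{(ii)$\Rightarrow$(iii).} Let $B$ be an $\bbR^r$-valued innovation of $\nu$. We complete it to a Brownian motion. Take an $r$-dimensional Brownian motion $\hat V$ independent of $Y$, and set
\[
L=\int_0^\cdot(I_r-E_{\ell_t})\,d\hat V_t,\qquad\hat B=B+L,\qquad\hat Y=(Y,L),\qquad\hat\nu=\Law(\hat Y).
\]
Then $\hat B$ is an $(\cF^{\hat Y}_t)$-Brownian motion, with $dB=E_\ell\,d\hat B$ and $dL=(I_r-E_\ell)\,d\hat B$.

For a deterministic step function $h$, let $\cE_t=\exp(i\int_0^th\cdot dL+\frac12\int_0^t|(I_r-E_\ell)h|^2ds)$. The last integral is a bounded function of $Y$. So the variables $f(Y)\cE_1$, with $f$ bounded, are total in $L^2(\sigma(\hat Y))$. Each is the terminal value of the product of the orthogonal bounded martingales $f_t(Y)$ and $\cE_t$. By It\^o's formula it is a constant plus an integral against $\hat B$, with an $(\cF_t^{\hat Y})$-predictable integrand. Hence $\hat\nu$ is weakly Brownian of dimension $r$. Also, $Y$ is immersed in $(\cF^{\hat Y}_t)$, so the projection $\hat Y\mapsto Y$ belongs to $\cT_{bc}(\hat\nu,\nu)$.

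Next we check that $\Delta(\hat\nu)=0$. By (ii), there are bicausal pairs $(W_n,Y)$, with $W_n$ a finite-dimensional Brownian motion, and maps $G_n$ such that $\bbE\,\dd(G_n(W_n),Y)\to0$. Adjoin an independent $\hat V$ to each pair. By Lemma \ref{lem:orth}, the law of $((W_n,\hat V),\hat Y)$ is bicausal. We have $\hat Y=F(Y,\hat V)$ for a Borel map $F$ which does not depend on $n$. Choose a continuous $F'$ with $\bbE\,\dd(F'(Y,\hat V),\hat Y)<\varepsilon$. The law of $(Y,\hat V)$ is fixed, so
\[
\limsup_n\bbE\,\dd\big(F'(G_n(W_n),\hat V),\hat Y\big)\le\varepsilon.
\]
Thus $\Delta(\hat\nu)=0$. Proposition \ref{prop:iso} gives an element of $\cT_{bcb}(\bbW^r,\hat\nu)$. Composing it with the projection proves (iii).

\emph{(iii)$\Rightarrow$(iv).} Let $F\in\cT_{bc}(\bbW^r,\nu)$ and $\pi\in\Pi_{bc}(\eta,\nu)$. Gluing along $Y$ gives a triple $(X,Y,W)$ such that $(X,Y)\sim\pi$, $Y=F(W)$, and $\Law(X,W)\in\Pi_{bc}(\eta,\bbW^r)$. By Proposition \ref{prop:inside}, there are $S_n\in\cT_{bc}(\eta,\bbW^r)$ with $(X,S_n(X))\to(X,W)$ in law. By Lemma \ref{lem:soft}(a), the Monge couplings $F\circ S_n$ converge to $\pi$. The $G_\delta$ property is Lemma \ref{lem:soft}(b).
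\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:param}]
If $\cT_{bc}(\eta,\nu)\ne\emptyset$, then $\nu$ is reachable by composition, so $\Delta(\nu)=0$. Moreover $r\le m$ by \eqref{eq:rank}.

Conversely, under these two conditions Theorem \ref{thm:main}(v) provides $\Phi$ and $\bar\Phi$. By transitivity of immersion and Lemma \ref{lem:soft}(a), $(\Phi,\bar\Phi)_\#$ is a homeomorphism from $\Pi_{bc}(\bbW^m,\bbW^r)$ onto $\Pi_{bc}(\eta,\nu)$. It maps $\cT_{bc}$ onto $\cT_{bc}$ and $\cT_{bcb}$ onto $\cT_{bcb}$. The elements of $\cT_{bc}(\bbW^m,\bbW^r)$ are the $r$-dimensional Brownian motions of the filtration $(\cH_t^{\bbW^m})$. By It\^o's representation theorem these are the $I_Q$, and they exist because $r\le m$. The last assertion follows from Theorem \ref{thm:main}(v) applied to $\bbW^r$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Filtrations immersed in a Brownian filtration}

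\begin{corollary}\label{cor:filtration}
Let $(\cG_t)$ be a filtration, indexed by $[0,1]$ or $[0,\infty)$, which has the predictable representation property with respect to an $r$-dimensional $(\cG_t)$-Brownian motion, $1\le r<\infty$. Suppose that $(\cG_t)$ is immersed in the filtration generated by a Brownian motion of finite or countably infinite dimension. Then $(\cG_t)$ is generated by an $r$-dimensional Brownian motion.
\end{corollary}

\begin{proof}
The half-line reduces to $[0,1]$ by the time change $t\mapsto t/(1-t)$, under which a Brownian motion $W$ is replaced by $\int_0^\cdot(1-t)\,dW_{t/(1-t)}$.

The $\sigma$-algebra $\cG_0$ is trivial and $L^2(\cG_1)$ is separable. Choose martingales $M^j$ whose terminal values are dense in $L^2(\cG_1)$. They are continuous and they generate $(\cG_t)$. Let $\iota:\bbR^{\mathbb N}\to[0,1]$ be a Borel injection, and put $Y_t=\int_0^t\iota((M^j_s)_j)\,ds$. The path of $Y$ on $[0,t]$ is an injective Borel function of the continuous paths of the $M^j$ on $[0,t]$. Hence $\cF^Y_t=\cG_t$.

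The law of $Y$ is weakly Brownian of dimension $r$. It is reachable, so $\Delta(\Law(Y))=0$. Now apply Proposition \ref{prop:iso}.
\end{proof}

\subsection{Existence of Monge maps for elliptic diffusions}

\begin{theorem}\label{thm:positive}
Let $\bar b:[0,1]\times\bbR^d\to\bbR^d$ and $\bar\sigma:[0,1]\times\bbR^d\to\bbR^{d\times d}$ be bounded and Borel. Suppose that $a=\bar\sigma\bar\sigma^*\ge\lambda I_d$ for some $\lambda>0$, and that
\begin{equation}\label{eq:little}
\lim_{\varrho\downarrow0}\ \sup_{t}\ \sup_{0<|x-y|\le\varrho}\frac{\|a(t,x)-a(t,y)\|}{|x-y|^{1/2}}=0.
\end{equation}
Then the law $\nu$ of $dY_t=\bar b(t,Y_t)\,dt+\bar\sigma(t,Y_t)\,d\bar W_t$, $Y_0=\bar z$, satisfies (i)--(v) of Theorem \ref{thm:main} with $r=d$. In particular, the filtration of $Y$ is generated by a $d$-dimensional Brownian motion.
\end{theorem}

Condition \eqref{eq:little} holds for every H\"older exponent greater than $1/2$. The theorem does not assert that $Y$ is adapted to $\bar W$.

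\begin{proof}
The martingale problem is well posed for bounded measurable coefficients when $a$ is uniformly elliptic and continuous in $x$ uniformly in $t$ \cite[Theorem 7.2.1]{SV}. So Assumption \ref{ass} holds, and it suffices to show that $\Delta(\nu)=0$.

Put $\mu^2=\lambda/2$ and $s=(a-\mu^2I_d)^{1/2}$. The square root is Lipschitz on matrices bounded below by $\mu^2I_d$. Hence there is a bounded nondecreasing function $\vartheta$, with $\vartheta(0+)=0$, such that
\[
\|s(t,x)-s(t,y)\|^2\le|x-y|\,\vartheta(|x-y|).
\]
Let $A=\sup|\bar b|$ and $K=(2A+\sup\vartheta+1)/\mu^2$. Given $\varepsilon\in(0,1)$, we choose successively:
\begin{itemize}
\item a Lipschitz function $b'$, with constant $L$ say, such that $|b'|\le A$ and $\bbE\int_0^1|\bar b-b'|(t,Y_t)\,dt\le\varepsilon$;
\item a number $\delta\in(0,\varepsilon]$ with $3\delta L\le\varepsilon$ and $\vartheta(3\delta)\le\varepsilon$;
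\item a mollification $s'$ of $s$ in the space variable with $\sup\|s-s'\|^2\le\varepsilon\delta$.
\end{itemize}

\emph{Step 1: the coupling.} Adjoin independent Brownian motions to the canonical space of $\nu$, so that $Y$ remains immersed. Since $ss^*+\mu^2I_d=a$, on this extension there are independent Brownian motions $B^1,B^2,B^3$, of dimensions $d,d,1$, such that
\[
dY_t=\bar b(t,Y_t)\,dt+s(t,Y_t)\,dB^1_t+\mu\,dB^2_t.
\]
Let $\theta:[0,\infty)\to[0,\pi/2]$ be Lipschitz, equal to $0$ on $[0,2\delta]$ and to $\pi/2$ on $[3\delta,\infty)$. Write $Z=Y-Y'$, $e=Z/|Z|$ (any fixed unit vector if $Z=0$) and $\theta_t=\theta(|Z_t|)$. Define $Y'$ by $Y'_0=\bar z$ and
\begin{align*}
dY'_t&=b'(t,Y'_t)\,dt+s'(t,Y'_t)\,dB^1_t+\mu\,d\tilde B_t,\\
d\tilde B_t&=dB^2_t-e_t\big((1-\cos\theta_t)\,e_t\cdot dB^2_t-\sin\theta_t\,dB^3_t\big).
\end{align*}
The coefficients of this equation are adapted, bounded and Lipschitz in $Y'$, so it has a unique solution. By L\'evy's theorem, $W=(B^1,\tilde B)$ is a $2d$-dimensional Brownian motion. The first line is a Lipschitz SDE driven by $W$, so $Y'=G(W)$ for a Borel map $G$. The law of $(W,Y)$ is bicausal. Therefore $\Delta(\nu)\le\bbE\,\dd(Y',Y)$.

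With $S_t=s(t,Y_t)-s'(t,Y'_t)$, we have
\begin{equation}\label{eq:bracket}
\frac{d[Z]_t}{dt}=S_tS_t^*+2\mu^2(1-\cos\theta_t)\,e_te_t^*,\qquad
\|S_t\|^2\le2|Z_t|\vartheta(|Z_t|)+2\varepsilon\delta.
\end{equation}

\emph{Step 2: a Lyapunov function.} Let $\chi(u)=u-u^2/4$ for $0\le u\le2$, and $\chi(u)=1$ for $u\ge2$. Put
\[
\psi(\varrho)=\chi(\varrho/\delta)e^{-K\varrho},\qquad\phi(\varrho)=\int_0^\varrho\psi(u)\,du.
\]
The function $z\mapsto\phi(|z|)$ is $C^2$. We have $0\le\psi\le1$, $\psi'\le1/\delta$ and $\psi(\varrho)/\varrho\le1/\delta$ everywhere, and $\psi'=-K\psi$ on $[2\delta,\infty)$. By It\^o's formula, with $\varrho=|Z_t|$, the drift of $\phi(|Z_t|)$ is at most
\[
\psi(\varrho)\,|\bar b(t,Y_t)-b'(t,Y'_t)|
+\frac{\psi'(\varrho)}2\Big(|S_t^*e_t|^2+2\mu^2(1-\cos\theta_t)\Big)
+\frac{\psi(\varrho)}{2\varrho}\Big(\|S_t\|^2-|S_t^*e_t|^2\Big),
\]
where $\psi(\varrho)/\varrho$ is read as $1/\delta$ at $\varrho=0$.

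Suppose $\varrho\le3\delta$. Then $\psi'(\varrho)(1-\cos\theta_t)\le0$, because $\theta$ vanishes on $[0,2\delta]$. By \eqref{eq:bracket} the drift is at most
\[
|\bar b-b'|(t,Y_t)+3\delta L+\frac{\|S_t\|^2}{2\delta}\le|\bar b-b'|(t,Y_t)+5\varepsilon.
\]
Suppose $\varrho>3\delta$. Then the drift is at most $\psi(\varrho)\,(2A-K\mu^2+\sup\vartheta+1)=0$.

Hence $\bbE\,\phi(|Z_t|)\le6\varepsilon$. Since $\phi(\varrho)\ge e^{-K}(\varrho\wedge1-2\delta)$, we obtain
\[
\sup_{t\le1}\bbE\,[\,|Z_t|\wedge1\,]\le(6e^K+2)\,\varepsilon.
\]
The constant $K$ does not depend on $\varepsilon$. The drift and diffusion coefficients of $Z$ are bounded uniformly in $\varepsilon$, so the laws of $Z$ are tight. It follows that $\bbE\,\dd(Y',Y)\to0$ as $\varepsilon\to0$.
\end{proof}

\subsection{Elliptic diffusions with no Monge map from Wiener measure}

Let $0<\alpha\le1/2$ and $0<\kappa\le(1-2^{-\alpha})/(2d)$. Consider the Weierstrass function
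\begin{equation}\label{eq:weier}
s(x)=1+\kappa\sum_{j=1}^d\sum_{n\ge0}2^{-n\alpha}\cos(2^nx_j),\qquad x\in\bbR^d.
\end{equation}
It satisfies $1/2\le s\le3/2$, and $|s(x)-s(y)|\le C_0|x-y|^\alpha$ for some constant $C_0$. By \cite[Theorem 7.2.1]{SV}, the equation
\begin{equation}\label{eq:example}
dY_t=s(Y_t)\,d\bar W_t,\qquad Y_0=\bar z,
\end{equation}
has a unique weak solution, whose law we denote by $\nu$.

\begin{theorem}\label{thm:negative}
If $(d,\alpha)\ne(1,\frac12)$, then the law $\nu$ of \eqref{eq:example} is not reachable. Thus $\Delta(\nu)>0$, and the filtration of $Y$ cannot be immersed in any Brownian filtration.
\end{theorem}

In the excluded case there is a strong solution, by the Yamada--Watanabe theorem \cite{YW}. The proof rests on two lemmas. The first says that $s$ oscillates at every place and at every scale.

\begin{lemma}\label{lem:osc}
There are constants $K,c_0>0$ and $\gamma\in(0,1/2)$, and a Borel function $y=y(x,z)$ with $|y|\le K$, such that the following holds. If $x\in\bbR^d$ and $0<|z|\le1$, then
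\[
|s(x'+z')-s(x')|\ge c_0|z|^\alpha
\quad\text{whenever}\quad\big|x'-x-|z|y\big|\le\gamma|z|\ \text{ and }\ |z'-z|\le\gamma|z|.
\]
\end{lemma}

\begin{proof}
Choose $j$ with $|z_j|\ge|z|/\sqrt d$, and $n\ge0$ with $1\le2^n|z_j|<2$. Then $|z|/(2\sqrt d)\le2^{-n}\le|z|$. With $\mathbf e_j$ the $j$-th basis vector, put
\[
f(v)=s(x+2^{-n}v\mathbf e_j+z)-s(x+2^{-n}v\mathbf e_j),\qquad v\in\bbR.
\]
Then $|f|\le C_0|z|^\alpha$. Fix a Schwartz function $\varphi$ such that $\int\varphi(v)e^{i\xi v}dv$ equals $1$ at $\xi=1$ and vanishes for $\xi\notin(1/2,2)$. Only the term of \eqref{eq:weier} with indices $j$ and $n$ contributes to $\int f\varphi$. Therefore
\[
\Big|\int f\varphi\Big|=\kappa2^{-n\alpha}|\sin(2^{n-1}z_j)|\ge c_1|z|^\alpha,\qquad c_1=\kappa(2\sqrt d)^{-\alpha}\sin(1/2).
\]
Choose $K$ with $C_0\int_{|v|>K}|\varphi|<c_1/2$, and set $c_0=c_1/(4\|\varphi\|_{L^1})$. Then $|f(v)|>2c_0|z|^\alpha$ for some rational $v\in[-K,K]$. Take the first such $v$ in a fixed enumeration, and let $y=2^{-n}v\mathbf e_j/|z|$. The claim follows from the H\"older bound, once $\gamma$ is so small that $C_0((2\gamma)^\alpha+\gamma^\alpha)\le c_0$.
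\end{proof}

The second lemma says that two solutions can end close to each other only if they coincide during most of $[0,1/2]$.

\begin{lemma}\label{lem:sep}
If $(d,\alpha)\neq(1,\frac12)$, there is a constant $C$ such that, under every $\pi\in\Pi_{bc}(\nu,\nu)$, the difference $Z$ of the two coordinates satisfies
\begin{equation}\label{eq:sep}
\int_0^{1/2}\pi(Z_t\ne0)\,dt\le C\,\bbE^\pi\big[|Z_1|^{2-2\alpha}+|Z_1|^2\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $Y,Y'$ be immersed in $(\cG_t)$ with joint law $\pi$, and let $Z=Y-Y'$. Both processes are martingales. Write $d[Z]_t=A_t\,dt$. By the Kunita--Watanabe inequality, $A_t\ge(s(Y_t)-s(Y'_t))^2I_d$ a.e. Put
\[
g_t=\Tr A_t+\one_{\{Z_t\neq0\}}\,|Z_t|^{-2\alpha}\big(s(Y_t)-s(Y'_t)\big)^2.
\]

\emph{Step 1: an upper bound.} We have $\bbE\int_0^1\Tr A_t\,dt=\bbE|Z_1|^2$. The function $f_\varepsilon(z)=(\varepsilon+|z|^2)^{1-\alpha}$ is smooth and convex. So It\^o's formula gives
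\[
\bbE f_\varepsilon(Z_1)\ge\frac12\,\bbE\int_0^1\Tr\big(\nabla^2f_\varepsilon(Z_t)\big)\,\big(s(Y_t)-s(Y'_t)\big)^2dt.
\]
For $z\ne0$, $\Tr\nabla^2f_\varepsilon(z)\to(2-2\alpha)(d-2\alpha)|z|^{-2\alpha}$ as $\varepsilon\to0$. This constant is positive because $(d,\alpha)\neq(1,\frac12)$. By Fatou's lemma,
\begin{equation}\label{eq:upper}
\bbE\int_0^1g_t\,dt\le C_1\,\bbE\big[|Z_1|^{2-2\alpha}+|Z_1|^2\big].
\end{equation}

\emph{Step 2: a lower bound on a short interval.} Fix $t\le1/2$ and work on the event $\Omega_t=\{0<|Z_t|\le1/2\}$. Put $\varrho=|Z_t|$ and
\[
\tau_t=(t+\varrho^2)\wedge\inf\{u\ge t:|Z_u-Z_t|\ge\gamma\varrho\}.
\]
We claim that, for a constant $c>0$,
\begin{equation}\label{eq:window}
\bbE\Big[\int_t^{\tau_t}g_u\,du\ \Big|\ \cG_t\Big]\ge c\varrho^2\quad\text{on }\Omega_t.
\end{equation}

Let $y=y(Y_t,-Z_t)$ be given by Lemma \ref{lem:osc}, and consider the event
\[
F=\big\{|Y_{t+u}-Y_t-\varrho y|\le\gamma\varrho\ \text{ for all }u\in[\varrho^2/2,\varrho^2]\big\}.
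\]
Since $d[Y]=s(Y)^2I_d\,dt$, we can write $Y_{t+u}-Y_t=\tilde W(\int_t^{t+u}s(Y_v)^2dv)$ on an extension, where $\tilde W$ is a Brownian motion independent of $\cG_t$. The clock lies between $u/4$ and $9u/4$. By Brownian scaling,
\[
\bbP(F\mid\cG_t)\ge p:=\inf_{|y|\le K}\bbP\big(|\tilde W_u-y|\le\gamma\text{ for all }u\in[1/8,9/4]\big)>0.
\]

Let $q=\bbP(\tau_t<t+\varrho^2\mid\cG_t)$. On the one hand,
\[
\bbE\Big[\int_t^{\tau_t}\Tr A_u\,du\ \Big|\ \cG_t\Big]=\bbE\big[|Z_{\tau_t}-Z_t|^2\mid\cG_t\big]\ge q\gamma^2\varrho^2.
\]
On the other hand, the event $F\cap\{\tau_t=t+\varrho^2\}$ has conditional probability at least $(p-q)^+$. On this event, for $u\in[t+\varrho^2/2,t+\varrho^2]$, we have $0<|Z_u|\le2\varrho$, and Lemma \ref{lem:osc} gives $|s(Y_u)-s(Y'_u)|\ge c_0\varrho^\alpha$. The second term of $g_u$ is then at least $c_0^2/2$. So the left side of \eqref{eq:window} is at least
\[
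\big(q\gamma^2+(p-q)^+c_0^2/4\big)\varrho^2.
\]
This proves \eqref{eq:window} with $c=p\min(\gamma^2,c_0^2/4)$.

\emph{Step 3: integration in $t$.} Divide \eqref{eq:window} by $|Z_t|^2$, take expectations and integrate:
\[
c\int_0^{1/2}\bbP(\Omega_t)\,dt\le\bbE\int_0^1g_u\Big(\int_0^{1/2}\one_{\Omega_t}\one_{\{t\le u\le\tau_t\}}|Z_t|^{-2}\,dt\Big)du.
\]
If $\Omega_t$ holds and $t\le u\le\tau_t$, then $\frac23|Z_u|\le|Z_t|\le2|Z_u|$, and hence $u-t\le4|Z_u|^2$. The inner integral is therefore at most $9$. Combining this with \eqref{eq:upper} and $\bbP(|Z_t|>1/2)\le4\bbE|Z_1|^2$ gives \eqref{eq:sep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
Suppose that $\nu$ is reachable. By Theorem \ref{thm:main}, there is $T\in\cT_{bc}(\bbW^d,\nu)$. Let $W,\hat W$ be independent Brownian motions. For $c\in(0,1)$ put
\[
W^c=cW+\sqrt{1-c^2}\,\hat W,\qquad Y=T(W),\qquad Y'=T(W^c),\qquad Z=Y-Y'.
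\]
By transitivity of immersion, the law of $(Y,Y')$ is bicausal.

The first coordinates of $Y$ and $Y'$ satisfy $dY^1=H\cdot dW$ and $d(Y')^1=H'\cdot dW^c$, where $|H|=s(Y)$ and $|H'|=s(Y')$. Hence
\[
\frac{d[Z^1]_t}{dt}\ge s(Y_t)^2+s(Y'_t)^2-2c\,s(Y_t)s(Y'_t)\ge\frac{1-c}2.
\]
The occupation times formula gives $\int_0^1\one_{\{Z^1_t=0\}}\,d[Z^1]_t=0$. So $Z_t\ne0$ a.e., and the left side of \eqref{eq:sep} equals $1/2$ for every $c$.

Now let $c\uparrow1$. Then $W^c\to W$, and all $W^c$ have the same law. Approximating the terminal value $T_1\in L^2(\bbW^d)$ by bounded continuous functions shows that $\bbE|Z_1|^2\to0$. The right side of \eqref{eq:sep} thus tends to $0$, which is a contradiction. Finally, $\Delta(\nu)>0$ by Theorem \ref{thm:main}.
\end{proof}

\subsection{The bicausal Monge and Kantorovich problems}

\begin{corollary}
Let $\nu$ be reachable, and suppose that $\rank\bar\sigma\le r\le\rank\sigma$ a.e.\ for some $r\geq1$. Let $c$ be a continuous cost with $|c(\omega,\omega')|\le\phi(\omega)+\psi(\omega')$, where $\phi\in L^1(\eta)$ and $\psi\in L^1(\nu)$. Then
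\[
\inf_{\pi\in\cT_{bc}(\eta,\nu)}\bbE^\pi c=\min_{\pi\in\Pi_{bc}(\eta,\nu)}\bbE^\pi c.
\]
\end{corollary}

\begin{proof}
The cost is uniformly integrable over all couplings, so $\pi\mapsto\bbE^\pi c$ is continuous. Apply Theorem \ref{thm:main}(iv), with $r\wedge d$ in place of $r$, and Lemma \ref{lem:soft}(b).
\end{proof}

For the diffusions \eqref{eq:example} the conclusion fails, although the coefficient is continuous and uniformly elliptic.

\begin{corollary}
Let $\nu$ be as in Theorem \ref{thm:negative}. Let $\eta$ be any reachable law on $\cW^d$ as in Assumption \ref{ass}. Then $\cT_{bc}(\eta,\nu)=\emptyset$, whereas $\cT_{bc}(\nu,\eta)$ is a dense $G_\delta$ subset of $\Pi_{bc}(\nu,\eta)$. Moreover,
\[
\min_{\pi\in\Pi_{bc}(\eta,\nu)}\bbE^\pi\,\dd(X,Y)\ge\Delta(\nu)>0.
\]
\end{corollary}

\begin{proof}
A Monge map from $\eta$ would make $\nu$ reachable. The second assertion is Theorem \ref{thm:main}(iv), with the roles of the two laws exchanged and $r=d$. For the third, take $F\in\cT_{bc}(\bbW^d,\eta)$ and glue it with $\pi$ along $X$. This gives a bicausal pair $(W,Y)$ with $\bbE\,\dd(F(W),Y)=\bbE^\pi\dd(X,Y)$.
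\end{proof}

\begin{remark}
The lower bound does not depend on $\eta$. In particular, the laws obtained by truncating the series \eqref{eq:weier} stay at a positive bicausal distance from $\nu$, although their coefficients converge uniformly to $s$.
\end{remark}

\end{document}
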